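\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\ER}{Erd\H{o}s--R\'{e}nyi}

\begin{document}

\title{State preparation and approximate counting for quantum spin systems on graphs with bounded average degree}
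\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the contraction functions of Yin and Zhang from classical spin systems to non-commuting Hamiltonians of qubits or fermions. Suppose that one explicit function of the degree is a contraction function for the interaction graph. We show that the Gibbs state and its canonical purification can then be prepared in quantum polynomial time, that the partition function has a deterministic FPTAS, and that local measurements of all sites can be sampled in classical polynomial time.

The criterion does not bound the maximum degree or the largest interaction strength at a site, and it holds for systems whose partition function has complex zeros arbitrarily close to infinite temperature. We do not establish a spectral gap. Instead we bound the covariance between a local term and an arbitrary operator by the single-site commutators of that operator, and show that this suffices for annealing.

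As consequences: (1) with high probability over the \ER{} graph $\mathcal{G}(n,d/n)$, all three tasks take polynomial time for \emph{every} Hamiltonian with terms of norm at most one on the edges, at every inverse temperature $\beta\le 1/(200d)$, whereas the known high-temperature criteria require $\beta=O(\log\log n/\log n)$; and (2) the same holds at a constant temperature for the sparse SYK model and for lattice models with Gaussian couplings.
\end{abstract}

\section{Introduction}

A quantum spin system places a qubit on each vertex of a graph $G=(V,E)$ and a Hermitian operator $h_e$ of norm at most one on each edge. Its \emph{Hamiltonian} is $H=\sum_e h_e$. At inverse temperature $\beta$ the system is described by the \emph{Gibbs state} $\ee^{-\beta H}/Z$, where $Z=\Tr \ee^{-\beta H}$ is the \emph{partition function}. There are three basic computational tasks: to prepare the Gibbs state on a quantum computer, to approximate $Z$, and to sample the outcome of measuring every qubit. For diagonal $h_e$ these are the sampling and counting problems of classical spin systems.

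On graphs of bounded maximum degree $\Delta$, all three tasks are tractable at high temperature. Harrow, Mehraban and Soleimanifar~\cite{HMS} approximated $Z$ in quasi-polynomial time, and Mann and Helmuth~\cite{MH} gave an FPTAS. Yin and Lucas~\cite{YL} gave a classical sampler for measurement outcomes. Polynomial-time preparation was obtained by Rouz\'e, Fran\c{c}a and Alhambra~\cite{RFA}, who bounded the spectral gap of the Gibbs sampler of~\cite{CKG}, and by Bakshi, Liu, Moitra and Tang~\cite{BLMT}, who showed that the state is a mixture of product states. Recent work treats weak interactions at any temperature~\cite{MW} and long-range interactions~\cite{SA}. In all these results the interactions must be weak \emph{at every vertex}: the admissible $\beta$ is at most of order $1/\Delta$, or of order the reciprocal of the largest total interaction strength at a site.

For classical systems it has long been known that the average degree is often what matters. The standard test is the graph $\mathcal{G}(n,d/n)$, whose maximum degree has order $\log n/\log\log n$. Mossel and Sly~\cite{MS} showed that the Glauber dynamics on it mixes in polynomial time at a constant temperature. Correlation-decay algorithms were based on the connective constant in~\cite{SSSY}. Yin and Zhang~\cite{YZ} refined the connective constant to the \emph{contraction function}, which weighs each self-avoiding walk by the degrees of its vertices, and obtained an FPTAS for the Potts model; see~\cite{LY} for a recent extension.

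In this paper we ask whether quantum systems behave in the same way. Can the Gibbs state of an arbitrary Hamiltonian on $\mathcal{G}(n,d/n)$ be prepared, and its partition function approximated, in polynomial time at a constant temperature? To our knowledge neither was known for any $d>1$ and $\beta>0$. The terms may be chosen after seeing the graph, so algorithms that exploit random terms, such as~\cite{DKS}, do not apply.

A star shows why the usual expansions fail. Join a centre $0$ to leaves $1,\dots,\Delta$ by the terms $h_{0i}=Z_0\otimes|1\rangle\langle1|_i$, where $Z_0$ is a Pauli operator. Then
\[
Z=(1+\ee^{-\beta})^\Delta+(1+\ee^{\beta})^\Delta=(1+\ee^{-\beta})^\Delta(1+\ee^{\beta\Delta}),
\]
which vanishes at $\beta=i\pi/\Delta$. Since $\mathcal{G}(n,d/n)$ contains stars of unbounded size, the series for $\log Z$ can have radius of convergence $o(1)$. This is a finite-size form of a Griffiths singularity~\cite{Gri}. The classical remedy is to condition on the spins around the high-degree vertices and use the Markov property. That remedy is not available when the terms do not commute.

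\subsection{Contributions}

We answer the question affirmatively, through a contraction function that sums over trees in place of walks. We allow hyperedges of size at most a constant $k$, and the sites may be qubits or fermions. It is convenient to absorb $\beta$ into $H$. Each edge has a weight $J_e\ge\norm{h_e}$, and $D(u)=\sum_{e\ni u}J_e$ is the weighted degree of $u$. We assume that all weights are at least a constant $J_0>0$; they are only upper bounds, so the terms themselves may be smaller.

A function $\delta$ is a \emph{contraction function} for a family of weighted hypergraphs if there is a constant $C$ such that
\[
\err_\delta(v):=\sum_{\text{trees }T\text{ rooted at }v}\ \prod_{e\in T}J_e\prod_{u\in V(T)}\delta(D(u))\le n^C
\]
for every vertex $v$ of every $n$-vertex member (see Section~\ref{sec:prelim}). Throughout the paper
\begin{equation}\label{eq:delta}
\delta(x)=12\,\ee^{6x}.
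\end{equation}
Thus a vertex of large degree is expensive but not forbidden. Our first result concerns the \emph{thermofield double} state, which is proportional to $(\ee^{-H/2}\otimes I)|\Phi\rangle$, where $|\Phi\rangle$ is the maximally entangled state of two copies of the system. Discarding the second copy leaves the Gibbs state.

\begin{theorem}[Main theorem: state preparation]\label{thm:prep}
Let $\mathcal{G}$ be a family of weighted hypergraphs for which \eqref{eq:delta} is a contraction function. There is a quantum algorithm that, given a Hamiltonian on a member of $\mathcal{G}$ and $\eps\in(0,1)$, prepares its thermofield double state within trace distance $\eps$, in time polynomial in $n$ and $1/\eps$.
\end{theorem}

\begin{theorem}[Main theorem: approximate counting and sampling]\label{thm:count}
Let $\mathcal{G}$ be as in Theorem~\ref{thm:prep}, and let $H$ be a Hamiltonian on a member of $\mathcal{G}$.
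\begin{itemize}
\item There is a deterministic FPTAS for $\Tr(\Pi\,\ee^{-H})$, for every product $\Pi$ of positive semidefinite single-site operators. In particular there is an FPTAS for $Z$.
\item The outcome of measuring each site of the Gibbs state in a given single-site basis can be sampled classically within total variation distance $\eps$, in time polynomial in $n$ and $1/\eps$.
\end{itemize}
\end{theorem}

For random systems, the criterion follows from a bound on the \emph{expected} interaction strength at each site. Put $\eta_k=1/(6k\cdot13^{k-1})$.

\begin{theorem}\label{thm:random}
Let the weights $J_e\in\{0\}\cup[J_0,\infty)$, for $e\subseteq V$ with $2\le|e|\le k$, be independent random variables, where $J_e=0$ means that $e$ is absent. Suppose that
\[
\sum_{e\ni v}\E\big[J_e\,\ee^{6kJ_e}\big]\le\eta_k\qquad\text{for every }v\in V.
\]
Then with probability at least $1-26/n^2$ we have $\err_\delta(v)\le n^3$ for all $v$. On this event, Theorems~\ref{thm:prep} and~\ref{thm:count} apply to all Hamiltonians with $\norm{h_e}\le J_e$.
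\end{theorem}

\begin{corollary}\label{cor:random}
Fix $d\ge1$. With probability $1-O(n^{-2})$, the conclusions of Theorems~\ref{thm:prep} and~\ref{thm:count} hold in each of the following models, simultaneously for all choices of terms with $\norm{h_e}\le1$.
\begin{enumerate}
\item The Hamiltonian is $\beta\sum_{e\in E}h_e$, where $G\sim\mathcal{G}(n,d/n)$ and $0\le\beta\le1/(200d)$.
\item The Hamiltonian is $\beta\sum_{e\in E}g_eh_e$, where edges of size at most $k$ are present independently, every vertex has expected degree at most $d$, the $g_e$ are independent standard Gaussians, and $0\le\beta\le\eta_k/(7d)$.
\end{enumerate}
\end{corollary}

The second item includes the sparse SYK model~\cite{XSSS}, in which $k=4$ and $h_e$ is a product of four Majorana operators. It also includes Gaussian spin glasses on any bounded-degree lattice.

\begin{remark*}
For $k=2$, Theorem~\ref{thm:random} is optimal up to the value of $\eta_2$. Deterministic weights are allowed in it, and the antiferromagnetic Ising model on $\Delta$-regular graphs has no FPRAS when $(\Delta-1)\tanh\beta>1$, unless $\mathrm{NP}=\mathrm{RP}$~\cite{SS}. We have not optimized the constants, and the degrees of our polynomials depend on $k$, $C$ and $J_0$. Single-site fields of norm at most one may be added in the first item of the corollary at the cost of a factor $3$ in $\beta$, by merging each field into an incident edge.
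\end{remark*}

\subsection{Techniques}

The idea we take from~\cite{YZ} is that a high-degree vertex need not be isolated by a buffer. It is enough that it has a price depending only on its degree, and that the recursion is self-avoiding, so that this price is not paid repeatedly.

Our recursion deletes vertices instead of fixing their spins. Its building block is the standard expansion of an operator exponential into connected sets of edges~\cite{Has,KGKRE}. We never take a logarithm. The resulting ratios of partition functions are bounded by positivity, as in the work of von Dreifus, Klein and Perez~\cite{DKP} on classical disordered systems. To keep the recursion self-avoiding, we expand two copies of the system until the same vertices have been deleted from both. The remainder is then symmetric in the two copies and cancels. Such a cancellation was used in~\cite{KGKRE} to bound correlations between distant observables.

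The main new step is Theorem~\ref{thm:decay}. It bounds the covariance between a local term and an \emph{arbitrary} operator $X$ by the commutators of $X$ with single-site operators. Squared commutator norms define a parent Hamiltonian for the thermofield double state; see~\cite{CR} for their role in quantum Gibbs sampling. Following the ground state of a parent Hamiltonian while cooling is a well-known method~\cite{SBBK,GMC,RFA}, and its analysis normally needs a spectral gap. Theorem~\ref{thm:decay} shows that the one direction in which the state moves has little weight on small eigenvalues, and this replaces the gap. A classical counterpart is annealing under weak Poincar\'e inequalities~\cite{HMRW}.

For counting, we write the recursion as a linear program, in the manner of Moitra~\cite{Moi} and Chen, Feng, Guo, Zhang and Zou~\cite{CFGZZ}. Those works certify the program by a coupling. Our coefficients have signs, and the two-copy cancellation takes the place of the coupling.

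\section{Preliminaries}\label{sec:prelim}

\paragraph{Sites and operators.}
Each vertex $v\in V$ carries at most two \emph{generators}. For qubits they are the Pauli operators $X_v$ and $Z_v$. For fermions they are one or two Majorana operators, with an even number in total, represented as Pauli strings by the Jordan--Wigner transformation. Generators are Hermitian and unitary.

A \emph{monomial on $U\subseteq V$} is a product, in a fixed order, of distinct generators at vertices of $U$. Let $\A_U$ be the span of all monomials on $U$ for qubits, and of those of even length for fermions. We write $\tr$ for the trace normalized by $\tr I=1$, and put $\ip{X,Y}=\tr(X^\dagger Y)$ and $\norm{X}_2=\ip{X,X}^{1/2}$. The operator norm is $\norm{X}$. We use three elementary facts.
\begin{enumerate}
\item[(A1)] If $U\cap U'=\varnothing$, then every generator at a vertex of $U$ commutes with $\A_{U'}$. For $X\in\A_U$ and $Y\in\A_{U'}$ we have $XY=YX$ and $\tr(XY)=\tr X\cdot\tr Y$.
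\item[(A2)] Every monomial in $\A_U$ other than $I$ anticommutes with some generator at a vertex of $U$.
\item[(A3)] The monomials on $U$ are orthonormal, and there are at most $4^{|U|}$ of them. So if $X$ lies in their span, its coefficients have absolute sum at most $2^{|U|}\norm{X}$.
\end{enumerate}

\paragraph{Hamiltonians.}
A \emph{weighted hypergraph} $G=(V,E,J)$ has $n=|V|\ge2$ vertices, edges of sizes between $2$ and $k$, and weights $J_e\ge J_0$. Here $k$ and $J_0\in(0,1]$ are constants of the family. We write $E[U]$ for the set of edges contained in $U$, and $D(U)=\sum_{u\in U}D(u)$. A \emph{Hamiltonian on $G$} is $H=\sum_{e\in E}h_e$, where $h_e\in\A_e$ is Hermitian and $\norm{h_e}\le J_e$. For $W\subseteq V$ let
\[
\sigma_W=\exp\Big(-\sum_{e\in E[W]}h_e\Big)\in\A_W .
\]
Algorithms are given the weights and the coefficients of the terms, and may read $b$ bits of each in time polynomial in $b$.

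\paragraph{Attached sets and trees.}
An edge set $F$ is \emph{attached} to a nonempty set $A\subseteq V$ if every edge of $F$ can be reached from $A$ through a chain of intersecting edges of $F$. It \emph{joins $A$ to $U$} if moreover $U=A\cup\bigcup_{e\in F}e$. We write $v$ for $\{v\}$. A set $U$ is \emph{connected} if some $F$ joins a vertex of $U$ to $U$. The same $F$ then works for every vertex of $U$.

A \emph{tree from $A$ to $U$} is a set $T$ that joins $A$ to $U$ and can be ordered as $e_1,\dots,e_\ell$ so that each $e_i$ meets $A\cup e_1\cup\dots\cup e_{i-1}$ but is not contained in it. The empty set is a tree from $A$ to $A$. For $k=2$ and $A=\{v\}$ these are the usual spanning trees of $U$. For $c\ge1$ define
\[
t(A,U)=\sum_{\substack{T\text{ tree}\\ \text{from }A\text{ to }U}}\prod_{e\in T}J_e,\qquad
\tau_c(A,U)=\sum_{F\text{ joins }A\text{ to }U}\ \prod_{e\in F}(\ee^{cJ_e}-1),\qquad
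R(A)=\sum_{U\supseteq A}\tau_1(A,U),
\]
and put $R(\varnothing)=1$.

\begin{proposition}\label{prop:trees}
For $\varnothing\ne A\subseteq U\subseteq U'$ the following hold:
\begin{enumerate}
\item[(a)] $t(A,U)\,t(U,U')\le t(A,U')$;
\item[(b)] $\tau_c(A,U)\le c^{|U\setminus A|}\,\ee^{cD(U)}\,t(A,U)$;
\item[(c)] $1\le R(A)\le R(U)$, and $R(A)^4\le\sum_{S\supseteq A}\tau_4(A,S)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) A tree from $A$ to $U$ followed by a tree from $U$ to $U'$ is a tree from $A$ to $U'$. The first tree is recovered as the set of edges contained in $U$.

(b) Growing from $A$ one edge at a time shows that every $F$ joining $A$ to $U$ contains a tree $T$ from $A$ to $U$, and $|T|\le|U\setminus A|$. The total weight of all $F$ with $T\subseteq F\subseteq E[U]$ is $\prod_{e\in T}(\ee^{cJ_e}-1)\prod_{e\in E[U]\setminus T}\ee^{cJ_e}$. Now use $\ee^y-1\le y\ee^y$ and $\sum_{e\in E[U]}J_e\le D(U)$.

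(c) $R(A)$ is a sum over the sets attached to $A$. These include the empty set, and each is also attached to $U$. The union of four attached sets is attached. The quadruples of edge sets with a given union $F$ have total weight $\prod_{e\in F}\big((1+(\ee^{J_e}-1))^4-1\big)=\prod_{e\in F}(\ee^{4J_e}-1)$.
\end{proof}

\paragraph{Contraction function.}
\begin{definition}
A function $\delta$ is a \emph{contraction function} for a family $\mathcal{G}$ of weighted hypergraphs if there is an integer $C$ such that, for every $G\in\mathcal{G}$ and every vertex $v$,
\[
\err_\delta(v)=\sum_{U\ni v}t(v,U)\prod_{u\in U}\delta(D(u))\le n^C .
\]
\end{definition}

Until Section~\ref{sec:random} we fix $G$ from a family for which \eqref{eq:delta} is a contraction function, and put $M=n^C$. The term $U=\{v\}$ gives $\ee^{6D(v)}\le M$. A connected set $U\ni v$ has $t(v,U)\ge J_0^{|U|}$, so at most $MJ_0^{-\ell}$ connected sets of size at most $\ell$ contain $v$. They can be listed in time $\mathrm{poly}(n)\,\ee^{O(\ell)}$ by adding one edge at a time. The contraction function is used mainly through the next estimate.

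\begin{lemma}\label{lem:master}
Let $\mu(v,U)=\ee^{2D(U)}\,t(v,U)\,R(U)^4$. Then $\sum_{U\ni v}8^{|U|}\mu(v,U)\le M$ for every $v$.
\end{lemma}
\begin{proof}
By parts (c), (b) and (a) of Proposition~\ref{prop:trees}, the sum is at most
\[
\sum_{U'\ni v}\ \sum_{U\subseteq U'}8^{|U|}\,4^{|U'\setminus U|}\,\ee^{6D(U')}\,t(v,U')
=\sum_{U'\ni v}12^{|U'|}\ee^{6D(U')}t(v,U')=\err_\delta(v).\qedhere
\]
\end{proof}

\section{Recursion}\label{sec:recursion}

In this section we give one identity that removes the cluster of a set $A$ from an operator exponential. We state it generally, because it will be applied to several exponentials.

Let $A\subseteq V$ be nonempty. Let $Q$ and $a_e,b_e$, for $e\in E$, be matrices with $\norm{Q}\le1$ and $\norm{a_e}+\norm{b_e}\le cJ_e$. Assume that $a_e,b_e$ commute with $a_{e'},b_{e'}$ when $e\cap e'=\varnothing$, and with $Q$ when $e\cap A=\varnothing$. For $F\subseteq E$ put
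\[
f(F)=\exp\Big(\sum_{e\in F}a_e\Big)\,Q\,\exp\Big(\sum_{e\in F}b_e\Big),\qquad
\hat f(F)=\sum_{F'\subseteq F}(-1)^{|F\setminus F'|}f(F'),
\]
and let $f_{A,U}$ be the sum of $\hat f(F)$ over all $F$ that join $A$ to $U$. Let $f^0$ denote $f$ with $Q$ replaced by $I$.

\begin{lemma}\label{lem:recursion}
We have $\norm{f_{A,U}}\le\tau_c(A,U)$, and for every $W\supseteq A$,
\begin{equation}\label{eq:recursion}
f(E[W])=\sum_{A\subseteq U\subseteq W}f_{A,U}\;f^0(E[W\setminus U]).
\end{equation}
\end{lemma}
\begin{proof}
Expand both exponentials into words in the $a_e$ and $b_e$. By inclusion--exclusion, $\hat f(F)$ is the sum of the words whose set of edges is exactly $F$. Replacing each letter by its norm gives
\[
\norm{\hat f(F)}\le\prod_{e\in F}\big(\ee^{\norm{a_e}+\norm{b_e}}-1\big),
\]
which proves the first claim.

M\"obius inversion gives $f(E[W])=\sum_{F\subseteq E[W]}\hat f(F)$. Each $F$ splits uniquely into a set $F_1$ that joins $A$ to some $U$ and a set $F_2\subseteq E[W\setminus U]$. By the commutation assumptions, $f(F_1'\cup F_2')=f(F_1')f^0(F_2')$ for all $F_1'\subseteq F_1$ and $F_2'\subseteq F_2$. Hence $\hat f(F)=\hat f(F_1)\widehat{f^0}(F_2)$. Summing over $F_2$ and then over $F_1$ gives \eqref{eq:recursion}.
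\end{proof}

The identity also computes its own coefficients. With $W=U$ it expresses $f_{A,U}$ through $f(E[U])$ and the $f_{A,U'}$ with $U'\subsetneq U$. Whenever we compute such a coefficient, the operators involved are scalars or lie in the span of the at most $4^{|U|}$ monomials on $U$. Their norms are $\ee^{O(D(U))}$, where $D(U)\le|U|\log M$. So $f_{A,U}$ can be found to $b$ bits in time $\ee^{O(|U|)}\mathrm{poly}(n,b)$.

The first application bounds the effect of deleting a set of vertices, whatever their degrees.

\begin{lemma}\label{lem:compare}
For $A\subseteq W\subseteq V$ we have $\norm{\sigma_W^{-1/2}\sigma_{W\setminus A}^{1/2}}\le R(A)$ and
\[
R(A)^{-2}\,\sigma_W\preceq\sigma_{W\setminus A}\preceq R(A)^2\,\sigma_W .
\]
\end{lemma}
\begin{proof}
We may assume $A\ne\varnothing$. Apply Lemma~\ref{lem:recursion} with $c=1$, $Q=I$ and $a_e=h_e/2$. Let $b_e=-h_e/2$ if $e\cap A=\varnothing$, and $b_e=0$ otherwise. Then $f(E[W])=\sigma_W^{-1/2}\sigma_{W\setminus A}^{1/2}$, and $f^0(E[W\setminus U])=I$ for every $U\supseteq A$. This gives the norm bound. The bound says that $\sigma_W^{-1/2}\sigma_{W\setminus A}\sigma_W^{-1/2}\preceq R(A)^2I$, which is the upper inequality. Exchanging $a_e$ with $-b_e$ gives $\norm{\sigma_{W\setminus A}^{-1/2}\sigma_W^{1/2}}\le R(A)$, and hence the lower one.
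\end{proof}

\section{Decay of Correlation}\label{sec:decay}

In this section and the next, let $\sigma=\sigma_V$, $z_W=\tr\sigma_W$ and $z=z_V$. Put
\[
\rho=\sigma/z,\qquad\psi=\rho^{1/2},\qquad\ip{O}=\tr(\rho O).
\]
Thus $\ip{O}$ is the Gibbs expectation and $\norm{\psi}_2=1$. The form of correlation decay that we need places no restriction on the second operator.

\begin{theorem}\label{thm:decay}
Let $e\in E$, and let $O\in\A_e$ satisfy $\norm{O}\le J_e$. For every operator $X$,
\[
\big|\ip{OX}-\ip{O}\ip{X}\big|\le M\,\max_Q\norm{[Q,X]\,\psi}_2,
\]
where $Q$ ranges over all generators.
\end{theorem}

We first decompose the effect of $O$ into traceless pieces supported on connected sets.

\begin{lemma}\label{lem:twocopies}
There are operators $Y_U\in\A_U$, for $U\supseteq e$, such that $\tr Y_U=0$, $\norm{Y_U}\le2J_e\,\tau_2(e,U)$, and
\[
\rho\,(O-\ip{O})=\sum_{U\supseteq e}\frac{z_{V\setminus U}}{z^2}\;Y_U\,\sigma_{V\setminus U}.
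\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:recursion} to two copies of the system, with $A=e$, $c=2$, $Q=I$, $b_{e'}=0$ and $a_{e'}=-(h_{e'}\otimes I+I\otimes h_{e'})$. This gives
\[
\sigma\otimes\sigma=\sum_{U\supseteq e}f_{e,U}\,(\sigma_{V\setminus U}\otimes\sigma_{V\setminus U}).
\]
Each $f_{e,U}$ lies in $\A_U\otimes\A_U$ and is invariant under exchanging the copies.

Multiply on the right by $\bar O=O\otimes I-I\otimes O$, and apply $\mathrm{id}\otimes\tr$. The left side becomes $z\sigma O-\tr(\sigma O)\sigma=z^2\rho(O-\ip{O})$. By (A1), the term of $U$ on the right becomes $z_{V\setminus U}Y_U\sigma_{V\setminus U}$, where
\[
Y_U=(\mathrm{id}\otimes\tr)(f_{e,U}\bar O).
\]
The operator $f_{e,U}\bar O$ changes sign when the copies are exchanged, so $\tr Y_U=0$. The norm bound holds because $\mathrm{id}\otimes\tr$ does not increase the operator norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
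Let $\kappa=\max_Q\norm{[Q,X]\psi}_2$. Fix $U\supseteq e$, and write $\sigma'=\sigma_{V\setminus U}$ and $z'=z_{V\setminus U}$. Let $P\ne I$ be a monomial in $\A_U$. By (A2), some generator $Q$ at a vertex of $U$ anticommutes with $P$. It commutes with $\sigma'$, so $P\sigma'=\frac12[Q,QP\sigma']$. Cyclicity of the trace gives
\[
\tr(P\sigma'X)=-\tfrac12\tr\big(QP\sigma'[Q,X]\big)=-\tfrac12\tr\big(\psi^{-1}QP\sigma'\cdot[Q,X]\psi\big).
\]
The unitary $QP$ commutes with $\sigma'$, so Lemma~\ref{lem:compare} yields
\[
\norm{\psi^{-1}QP\sigma'}_2=\sqrt z\,\norm{\sigma^{-1/2}\sigma'^{1/2}\cdot QP\cdot\sigma'^{1/2}}_2\le R(U)\sqrt{zz'} .
\]
By the Cauchy--Schwarz inequality, $|\tr(P\sigma'X)|\le\frac12R(U)\sqrt{zz'}\,\kappa$.

Since $Y_U$ is traceless, it is a combination of such monomials $P$. By (A3), its coefficients have absolute sum at most $2^{|U|}\norm{Y_U}$. Also $z'/z\le R(U)^2$ by Lemma~\ref{lem:compare}. Hence Lemma~\ref{lem:twocopies} gives
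\begin{align*}
\big|\ip{OX}-\ip{O}\ip{X}\big|
&\le\frac\kappa2\sum_{U\supseteq e}2^{|U|}\norm{Y_U}\Big(\frac{z_{V\setminus U}}z\Big)^{3/2}R(U)\\
&\le\kappa\sum_{U\supseteq e}4^{|U|}\,\ee^{2D(U)}\,J_e\,t(e,U)\,R(U)^4,
\end{align*}
where the second line uses Proposition~\ref{prop:trees}(b). For any $v\in e$ we have $J_e\,t(e,U)\le t(v,e)\,t(e,U)\le t(v,U)$. The last sum is therefore at most $M$, by Lemma~\ref{lem:master}.
\end{proof}

\section{State Preparation}\label{sec:prep}

We now prove Theorem~\ref{thm:prep}. Identify an operator $Y$ with the vector $(Y\otimes I)|\Phi\rangle$. This is an isometry for $\norm{\cdot}_2$. It sends $I$ to $|\Phi\rangle$ and $\psi$ to the thermofield double state. Left and right multiplication by a Pauli string $P$ become the Pauli strings $P\otimes I$ and $I\otimes P^{\mathsf T}$.

\subsection{Annealing without a gap}

For a generator $Q$ at a vertex $v$, define
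\[
B_Q=\ee^{H/2}Q\,\ee^{-H/2},\qquad\Gamma_Q(Y)=QY-YB_Q,\qquad K=\sum_Q\Gamma_Q^\dagger\Gamma_Q .
\]
Then $\Gamma_Q(X\psi)=[Q,X]\psi$ for every $X$. In particular $K\psi=0$.

Apply Lemma~\ref{lem:recursion} with $A=\{v\}$, $c=1$ and $a_e=-b_e=h_e/2$. Here $f^0=I$, so
\begin{equation}\label{eq:BQ}
B_Q=\sum_{U\ni v}B_{Q,U},\qquad\norm{B_{Q,U}}\le\tau_1(v,U)\le\mu(v,U),
\end{equation}
where $B_{Q,U}$ is in the span of the monomials on $U$. By Lemma~\ref{lem:master}, $\norm{B_Q}\le M$ and $\norm{\Gamma_Q}\le2M$. Let $g\le2n$ be the number of generators and $\Lambda=4gM^2$. Then $0\preceq K\preceq\Lambda$. For an integer $r\ge1$, define the \emph{filter} $\F=(1-K/\Lambda)^r$. It is a contraction and it fixes $\psi$.

\begin{lemma}\label{lem:filter}
Let $O_e\in\A_e$ be Hermitian with $\norm{O_e}\le J_e$, let $O=\sum_{e\in E}O_e$, and let $\varphi=(O-\ip{O})\psi$. Then
\[
\norm{\F\varphi}_2\le n^kM\sqrt{\Lambda/r}.
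\]
\end{lemma}
\begin{proof}
Since $\psi$ is invertible, every $Y$ can be written as $X\psi$, and then $\ip{\varphi,Y}=\ip{OX}-\ip{O}\ip{X}$. There are at most $n^k$ edges, so Theorem~\ref{thm:decay} gives
\[
|\ip{\varphi,Y}|\le n^kM\,\ip{Y,KY}^{1/2}.
\]
Take $Y=\F^2\varphi$. The left side is $\norm{\F\varphi}_2^2$. Since $x(1-x/\Lambda)^{2r}\le\Lambda/r$ on $[0,\Lambda]$, we have
\[
\ip{Y,KY}=\ip{\F\varphi,\,K\F^2\,\F\varphi}\le(\Lambda/r)\,\norm{\F\varphi}_2^2 .
\]
The two inequalities together prove the lemma.
\end{proof}

For $s\in[0,1]$, the operator $sH$ is again a Hamiltonian on $G$. Let $\psi(s)$ and $\ip{\cdot}_s$ be its state and its expectation. For an integer $N$, write $\psi_j=\psi(j/N)$, and let $K_j$ and $\F_j$ be the operators above for $(j/N)H$. Note that $\psi_0=I$ and $\psi_N=\psi$.

\begin{lemma}\label{lem:anneal}
We have $\displaystyle\norm{\F_N\cdots\F_1\psi_0-\psi}_2\le\frac{n^2M^2}N+\frac{n^kM}2\sqrt{\frac\Lambda r}$.
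\end{lemma}
\begin{proof}
We have $\norm{H}\le D(V)\le nM$. Differentiation gives
\[
\psi'(s)=-\tfrac12(H-\ip{H}_s)\psi(s),\qquad
\psi''(s)=\Big(\tfrac14(H-\ip{H}_s)^2-\tfrac12\big(\ip{H^2}_s-\ip{H}_s^2\big)\Big)\psi(s).
\]
Hence $\norm{\psi''(s)}_2\le\frac32n^2M^2$. By Taylor's theorem,
\[
\Big\lVert\psi_{j-1}-\psi_j-\frac1{2N}\big(H-\ip{H}_{j/N}\big)\psi_j\Big\rVert_2\le\frac{n^2M^2}{N^2}.
\]
Apply $\F_j$, and use Lemma~\ref{lem:filter} for the Hamiltonian $(j/N)H$ with $O_e=h_e$. This gives
\[
\norm{\F_j\psi_{j-1}-\psi_j}_2\le\frac{n^2M^2}{N^2}+\frac{n^kM}{2N}\sqrt{\frac\Lambda r}.
\]
The filters are contractions, so the $N$ errors add.
\end{proof}

\subsection{The quantum algorithm}

It remains to apply the filters. Fix $j$ and an integer $L$. Let $\tilde B_Q$ be the sum \eqref{eq:BQ} for $(j/N)H$, restricted to $|U|\le L$. Define $\tilde\Gamma_Q$, $\tilde K_j$ and $\tilde\F_j$ from $\tilde B_Q$.

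\begin{lemma}\label{lem:circuit}
We have $\norm{\F_j-\tilde\F_j}\le rM^08^{-L}=r\,8^{-L}$. There is a quantum procedure that either aborts or succeeds, and that acts as the operator $1-\tilde K_j/\Lambda$ on success. It can be constructed and run in time $\mathrm{poly}(n)\,\ee^{O(L)}$, up to logarithmic factors in the precision.
\end{lemma}
\begin{proof}
By \eqref{eq:BQ} and Lemma~\ref{lem:master}, $\norm{B_Q-\tilde B_Q}\le M8^{-L}$. By (A3), the Pauli coefficients of $\tilde B_Q$ have absolute sum at most $\sum_U2^{|U|}\mu(v,U)\le M$. So $\norm{\tilde\Gamma_Q}\le2M$ and $0\preceq\tilde K_j\preceq\Lambda$. Moreover
\[
\norm{K_j-\tilde K_j}\le g\cdot4M\cdot M8^{-L}=\Lambda8^{-L},
\]
and the first claim follows by telescoping.

Only connected sets $U$ contribute to $\tilde B_Q$. By Section~\ref{sec:recursion}, we can therefore write $\tilde\Gamma_Q$ as a combination $\sum_i\alpha_iP_i$ of Pauli strings in the stated time, with $\sum_i|\alpha_i|\le2M$. By adding and subtracting a multiple of the identity, we make this sum exactly $2M$.

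We use the standard circuit for a linear combination of unitaries~\cite{CW}. Prepare $\sum_i\sqrt{|\alpha_i|/2M}\,|i\rangle$ in an ancilla register, apply $(\alpha_i/|\alpha_i|)P_i$ controlled on $i$, and undo the preparation. The block of this unitary on the ancilla state $|0\rangle$ is $\tilde\Gamma_Q/(2M)$.

Let $\mathsf{W}$ prepare the uniform superposition over generators $Q$ in a second ancilla register, and then apply this circuit controlled on $Q$. Let $\mathsf{P}$ project the first ancilla register onto $|0\rangle$. Then
\[
\langle0,0|\,\mathsf{W}^\dagger(1-\mathsf{P})\,\mathsf{W}\,|0,0\rangle
=1-\frac1g\sum_Q\frac{\tilde\Gamma_Q^\dagger\tilde\Gamma_Q}{4M^2}=1-\tilde K_j/\Lambda .
\]
The procedure applies $\mathsf{W}$, measures $\mathsf{P}$, and aborts if the outcome is $1$. It then applies $\mathsf{W}^\dagger$, measures both ancilla registers, and aborts unless both are $0$.
\end{proof}

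\begin{proof}[Proof of Theorem~\ref{thm:prep}]
Take
\[
N=\lceil8n^2M^2/\eps\rceil,\qquad r=\lceil16n^{2k}M^2\Lambda/\eps^2\rceil,\qquad L=\lceil\log_8(8Nr/\eps)\rceil .
\]
Prepare $|\Phi\rangle$. For $j=1,\dots,N$, run the procedure of Lemma~\ref{lem:circuit} $r$ times. If it ever aborts, output a fixed state. Choose the numerical and gate precision so that their total error is at most $\eps/8$. Since $L=O(\log(n/\eps))$, the running time is polynomial.

Let $\xi$ be the unnormalized state on the branch that never aborts. By Lemmas~\ref{lem:anneal} and~\ref{lem:circuit}, $\norm{\xi-\psi}_2\le4\cdot\eps/8=\eps/2$. So the algorithm aborts with probability $1-\norm{\xi}_2^2\le\eps$, and $|\xi\rangle\langle\xi|-|\psi\rangle\langle\psi|$ has trace norm at most $\eps$. The output is thus within trace distance $\eps$ of the thermofield double state.
\end{proof}

\section{Approximate Counting and Sampling}\label{sec:count}

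In this section we prove Theorem~\ref{thm:count}. Let $\Pi=\prod_v\Pi_v$, where each $\Pi_v\in\A_v$ is positive semidefinite. If some $\Pi_v$ is zero there is nothing to compute, so we normalize $\tr\Pi_v=1$. We now write
\[
z_W=\tr(\Pi\,\sigma_W)>0 .
\]
The main task is to estimate the effect of deleting one vertex.

\subsection{Estimating the ratios}

\begin{theorem}\label{thm:ratio}
Given $v\in W\subseteq V$ and an integer $L\ge1$, the ratio $z_{W\setminus v}/z_W$ can be computed within relative error $6M^32^{-L}$, deterministically and in time $\mathrm{poly}(n)\,\ee^{O(L)}$.
\end{theorem}

Fix $W$, $v$ and $L$. For $A\subseteq W$ let $y(A)=z_{W\setminus A}/z_W$. By Lemma~\ref{lem:compare},
\begin{equation}\label{eq:apriori}
R(A)^{-2}\le y(A)\le R(A)^2 .
\end{equation}
Apply Lemma~\ref{lem:recursion} with $Q=I$, $a_e=-h_e$ and $b_e=0$. For a connected set $S$ and $u\in S$, put $\omega(S)=\tr(\Pi f_{u,S})$. This does not depend on $u$, and $|\omega(S)|\le\tau_1(u,S)$. By \eqref{eq:recursion} and (A1), for all $A\subseteq W$ and $u\in W\setminus A$,
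\begin{equation}\label{eq:linear}
y(A)=\sum_{u\in S\subseteq W\setminus A}\omega(S)\,y(A\cup S),
\end{equation}
where $S$ ranges over connected sets.

For a function $x$ on subsets of $W$, define the \emph{defect} of the truncated equation by
\[
\partial x(A,u)=x(A)-\sum_{\substack{u\in S\subseteq W\setminus A\\ |S|\le L}}\omega(S)\,x(A\cup S).
\]
Put $\theta=M8^{-L}$. Lemma~\ref{lem:compare} gives $y(A\cup S)\le R(S)^2y(A)$. Hence, by \eqref{eq:linear} and Lemma~\ref{lem:master},
\begin{equation}\label{eq:defect}
|\partial y(A,u)|\le R(A)^2\sum_{S\ni u,\ |S|>L}\tau_1(u,S)R(S)^2\le\theta R(A)^2 .
\end{equation}

\begin{definition}
Let $\U_\ell$ be the family of all subsets of connected sets $U$ with $v\in U\subseteq W$ and $|U|\le\ell$. A function $x:\U_{2L}\to\mathbb{R}$ is \emph{consistent} if
\begin{itemize}
\item $x(\varnothing)=1$, and $0\le x(A)\le2R(A)^2$ for all $A\in\U_{2L}$;
\item $|\partial x(A,u)|\le2\theta R(A)^2$ whenever $u\notin A$ and $A\cup\{u\}\in\U_L$.
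\end{itemize}
\end{definition}

The second condition involves only sets in $\U_{2L}$, because two intersecting connected sets have a connected union.

\begin{lemma}\label{lem:LP}
A consistent function can be found in time $\mathrm{poly}(n)\,\ee^{O(L)}$.
\end{lemma}
\begin{proof}
The family $\U_{2L}$ and the numbers $\omega(S)$ with $|S|\le L$ can be computed in this time, by Sections~\ref{sec:prelim} and~\ref{sec:recursion}.

We next approximate $R(A)$ for $A\in\U_{2L}$. Let $U_0\supseteq A\cup\{v\}$ be connected with $|U_0|\le2L$. Lemma~\ref{lem:master} gives $R(A)^4\le MJ_0^{-2L}$. Every set attached to $A$ is attached to $U_0$. So by Proposition~\ref{prop:trees}, the terms of $R(A)$ with $|U|>L'$ sum to at most
\[
\sum_{U'\supseteq U_0,\ |U'|>L'}\tau_1(U_0,U')\le\sum_{|U'|>L'}\frac{\ee^{D(U')}\,t(v,U')}{t(v,U_0)}\le M\,12^{-L'}J_0^{-2L}.
\]
This is below $1/100$ for some $L'=O(L+\log n)$. Each remaining $U$ lies in a connected set of $G$ that contains $v$ and has size at most $L'+2L$. Its term $\tau_1(A,U)$ is the coefficient $f_{A,U}$ for the scalars $a_e=J_e$, $b_e=0$ and $Q=1$. We can therefore compute a rational number $b(A)$ with $R(A)^2\le b(A)\le1.2R(A)^2$.

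Round the $\omega(S)$ so finely that every defect changes by at most $\theta/4$ on the box $0\le x\le b$. Consider the rational linear program that requires $x(\varnothing)=1$ and $0\le x\le b$, and that bounds each rounded defect in absolute value by $1.25\,\theta b(A)$. By \eqref{eq:apriori} and \eqref{eq:defect}, $y$ is feasible. Every feasible point is consistent, since $1.25\cdot1.2+0.25\le2$. Linear programming finds one in the stated time.
\end{proof}

\begin{lemma}\label{lem:unique}
Every consistent function $x$ satisfies $|x(v)-y(v)|\le6M^22^{-L}$.
\end{lemma}
\begin{proof}
For $A,B\in\U_{2L}$ put
\[
\Xi(A,B)=x(A)\,y(B)-x(B)\,y(A).
\]
Then $\Xi(\{v\},\varnothing)=x(v)-y(v)$ and $\Xi(A,A)=0$. With $U=A\cup B$, we have $|\Xi(A,B)|\le2R(U)^4$.

Suppose that $U\in\U_L$ and $u\in B\setminus A$. By consistency and \eqref{eq:defect},
\begin{equation}\label{eq:step}
\Big|\Xi(A,B)-\sum_{\substack{u\in S\subseteq W\setminus A\\ |S|\le L}}\omega(S)\,\Xi(A\cup S,B)\Big|
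=\big|\partial x(A,u)\,y(B)-x(B)\,\partial y(A,u)\big|\le4\theta R(U)^4 .
\end{equation}
For $u\in A\setminus B$, the same holds with $S$ added to $B$.

We iterate \eqref{eq:step} along a computation tree whose nodes carry pairs $(A,B)$. The root is $(\{v\},\varnothing)$. A node is a leaf if $A=B$ or $|A\cup B|>L$. At any other node, let $u$ be the first vertex of $A\triangle B$ in a fixed order, and consider the side that does not contain $u$. The node has one child for each pair $(S,F)$ in which $S\subseteq W$ is disjoint from that side, $|S|\le L$, and $F$ joins $u$ to $S$. The child is obtained by adding $S$ to that side. Its weight is the weight of its parent times $\prod_{e\in F}(\ee^{J_e}-1)$, and the root has weight $1$.

At every node, $U=A\cup B$ is connected, contains $v$, and has size at most $2L$. The tree is finite because $|A|+|B|$ increases at each step. Let $w(U)$ be the total weight of the nodes with $A\cup B=U$. Since $|\omega(S)|\le\tau_1(u,S)$, and leaves with $A=B$ contribute nothing, we obtain
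\begin{equation}\label{eq:unrolled}
|x(v)-y(v)|\le4\theta\sum_{|U|\le L}w(U)R(U)^4+2\sum_{|U|>L}w(U)R(U)^4 .
\end{equation}

To bound $w(U)$, fix a node with $A\cup B=U$. Let $F^1$ and $F^2$ be the unions of the edge sets chosen on the two sides along the path from the root. Then $F^1\cup F^2$ joins $v$ to $U$. The sets $S$ added to one side are pairwise disjoint. So at each step, $(S,F)$ is the component of $u$ in $F^1$ or in $F^2$, according to the side. The pair $(F^1,F^2)$ and the depth therefore determine the node, and the depth takes at most $2|U|$ values.

The pairs $(F^1,F^2)$ with a given union $F$ have total weight $\prod_{e\in F}(\ee^{2J_e}-1)$. By Proposition~\ref{prop:trees}(b),
\[
w(U)\le2|U|\,\tau_2(v,U)\le4^{|U|}\,\ee^{2D(U)}\,t(v,U).
\]
Thus $w(U)R(U)^4\le4^{|U|}\mu(v,U)$. By Lemma~\ref{lem:master}, the right side of \eqref{eq:unrolled} is at most $4\theta M+2M2^{-L}\le6M^22^{-L}$.
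\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Find a consistent $x$ by Lemma~\ref{lem:LP}, and output $x(v)$. By \eqref{eq:apriori} and Lemma~\ref{lem:master}, $y(v)\ge R(v)^{-2}\ge1/M$. The relative error is now bounded by Lemma~\ref{lem:unique}.
\end{proof}

\subsection{The counting and sampling algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $V=\{v_1,\dots,v_n\}$ and $W_i=\{v_i,\dots,v_n\}$. Since $z_\varnothing=1$,
\[
\Tr(\Pi\,\ee^{-H})=(\Tr I)\prod_{i=1}^n\Big(\frac{z_{W_i\setminus v_i}}{z_{W_i}}\Big)^{-1}.
\]
Apply Theorem~\ref{thm:ratio} to each ratio with $L=\lceil\log_2(24nM^3/\eps)\rceil$. Each is obtained within relative error $\eps/(4n)$, so the product is obtained within relative error $\eps$. The running time is polynomial in $n$ and $1/\eps$.

To sample, measure the sites in order. A nontrivial single-site measurement consists of two complementary projectors in $\A_{v_i}$. Given the earlier outcomes, the probabilities of its two outcomes are proportional to $\Tr(\Pi\,\ee^{-H})$, where $\Pi$ is the product of the projectors observed so far and the candidate projector. Estimate both numbers within relative error $\eps/(8n)$, and draw the outcome from the normalized estimates. Each conditional distribution is then correct within $\eps/n$. Coupling the $n$ steps bounds the total variation distance by $\eps$.
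\end{proof}

\section{Random Graphs}\label{sec:random}

It remains to verify the contraction condition for independent weights. As in~\cite{YZ}, a first moment bound suffices, because the condition allows a polynomial factor. Put
\[
p_e=\E\big[J_e\,\ee^{6kJ_e}\big],
\]
so that $\sum_{e\ni u}p_e\le\eta_k$ for every $u$. In the next two lemmas, trees are taken in the complete hypergraph with edges of sizes $2,\dots,k$.

\begin{lemma}\label{lem:onetree}
For every tree $T$ from $v$ to $U$,
\[
\E\Big[\prod_{e\in T}J_e\prod_{u\in U}\delta(D(u))\Big]\le13^{|U|}\prod_{e\in T}p_e .
\]
\end{lemma}
\begin{proof}
We have $D(U)\le k\sum_{e\cap U\ne\varnothing}J_e$. Also $\E[\ee^{6kJ_e}]\le1+6kp_e$, because $\ee^y-1\le y\ee^y$. By independence, the expectation is at most
\[
12^{|U|}\prod_{e\in T}p_e\prod_{e\cap U\ne\varnothing}(1+6kp_e)\le\big(12\,\ee^{6k\eta_k}\big)^{|U|}\prod_{e\in T}p_e .
\]
Finally, $6k\eta_k\le1/13$ and $12\,\ee^{1/13}<13$.
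\end{proof}

\begin{lemma}\label{lem:alltrees}
The sum of $\prod_{e\in T}p_e$ over all trees $T$ rooted at $v$ with $\ell$ edges is at most $(\ee k\eta_k)^\ell$.
\end{lemma}
\begin{proof}
Such a tree has at most $1+(k-1)\ell$ vertices. Process them in breadth-first order from $v$, breaking ties by a fixed rule. At each vertex, list the edges of $T$ that contain it and have not yet been listed. The numbers of edges listed at the successive vertices form a sequence of $1+(k-1)\ell$ nonnegative integers with sum $\ell$, after padding with zeros. There are $\binom{k\ell}{\ell}\le(\ee k)^\ell$ such sequences. Given the sequence, each listed edge must contain a vertex determined by the earlier edges. Summing over its choice contributes a factor of at most $\eta_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
By Lemmas~\ref{lem:onetree} and~\ref{lem:alltrees},
\[
\E[\err_\delta(v)]\le\sum_{\ell\ge0}13^{1+(k-1)\ell}(\ee k\eta_k)^\ell=13\sum_{\ell\ge0}(\ee/6)^\ell\le26 .
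\]
Markov's inequality and a union bound over $v$ show that $\max_v\err_\delta(v)\le n^3$ with probability at least $1-26/n^2$. The weighted hypergraphs with this property form a family for which $\delta$ is a contraction function, with $C=3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
For the first item, give every edge of $G$ the weight $J_0=1/(200d)$. Then
\[
\sum_{e\ni v}p_e\le dJ_0\,\ee^{12J_0}\le\frac{\ee^{0.06}}{200}<\frac1{156}=\eta_2 .
\]

For the second item, let $J_0=\eta_k/(7d)$, and give each present edge the weight $J_0\xi_e$, where $\xi_e=\max\{1,|g_e|\}$. Since $6kJ_0\le1/2$ and $x\le\ee^{x/2}$ for all $x\ge0$,
\[
\E\big[\xi_e\,\ee^{6kJ_0\xi_e}\big]\le\E\big[\ee^{\xi_e}\big]\le\ee+2\sqrt{\ee}<7 .
\]
Hence $\sum_{e\ni v}p_e\le7dJ_0=\eta_k$.

In both cases the weights bound the norms of all admissible terms, so Theorem~\ref{thm:random} applies.
\end{proof}

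\begin{thebibliography}{99}
\small

\bibitem{BLMT} A.~Bakshi, A.~Liu, A.~Moitra and E.~Tang. High-temperature Gibbs states are unentangled and efficiently preparable. In \emph{FOCS}, 2024.

\bibitem{CKG} C.-F.~Chen, M.~J.~Kastoryano and A.~Gily\'en. An efficient and exact noncommutative quantum Gibbs sampler. arXiv:2311.09207, 2023.

\bibitem{CR} C.-F.~Chen and C.~Rouz\'e. Quantum Gibbs states are locally Markovian. arXiv:2504.02208, 2025.

\bibitem{CFGZZ} X.~Chen, W.~Feng, H.~Guo, X.~Zhang and Z.~Zou. Deterministic counting from coupling independence. In \emph{FOCS}, 2025.

\bibitem{CW} A.~M.~Childs and N.~Wiebe. Hamiltonian simulation using linear combinations of unitary operations. \emph{Quantum Inf. Comput.}, 12, 2012.

\bibitem{DKS} M.~Ding, R.~King and T.~Schuster. Classical algorithms for sparse random Hamiltonians via free probability. arXiv:2611.33128, 2026.

\bibitem{DKP} H.~von Dreifus, A.~Klein and J.~F.~Perez. Taming Griffiths' singularities: infinite differentiability of quenched correlation functions. \emph{Comm. Math. Phys.}, 170, 1995.

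\bibitem{GMC} Y.~Ge, A.~Moln\'ar and J.~I.~Cirac. Rapid adiabatic preparation of injective projected entangled pair states and Gibbs states. \emph{Phys. Rev. Lett.}, 116, 2016.

\bibitem{Gri} R.~B.~Griffiths. Nonanalytic behavior above the critical point in a random Ising ferromagnet. \emph{Phys. Rev. Lett.}, 23, 1969.

\bibitem{HMS} A.~W.~Harrow, S.~Mehraban and M.~Soleimanifar. Classical algorithms, correlation decay, and complex zeros of partition functions of quantum many-body systems. In \emph{STOC}, 2020.

\bibitem{Has} M.~B.~Hastings. Solving gapped Hamiltonians locally. \emph{Phys. Rev. B}, 73, 2006.

\bibitem{HMRW} B.~Huang, S.~Mohanty, A.~Rajaraman and D.~X.~Wu. Weak Poincar\'e inequalities, simulated annealing, and sampling from spherical spin glasses. In \emph{STOC}, 2025.

\bibitem{KGKRE} M.~Kliesch, C.~Gogolin, M.~J.~Kastoryano, A.~Riera and J.~Eisert. Locality of temperature. \emph{Phys. Rev. X}, 4, 2014.

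\bibitem{LY} Z.~Li and K.~Yang. Spatial mixing and deterministic approximate counting of multi-spin systems beyond bounded degree graphs. arXiv:2609.12352, 2026.

\bibitem{MH} R.~L.~Mann and T.~Helmuth. Efficient algorithms for approximating quantum partition functions. \emph{J. Math. Phys.}, 62, 2021.

\bibitem{MW} R.~L.~Mann and G.~Waite. Efficient algorithms for weakly-interacting quantum spin systems. arXiv:2601.21140, 2026.

\bibitem{Moi} A.~Moitra. Approximate counting, the Lov\'asz local lemma, and inference in graphical models. \emph{J. ACM}, 66, 2019.

\bibitem{MS} E.~Mossel and A.~Sly. Gibbs rapidly samples colorings of $G(n,d/n)$. \emph{Probab. Theory Related Fields}, 148, 2010.

\bibitem{RFA} C.~Rouz\'e, D.~Stilck Fran\c{c}a and \'A.~M.~Alhambra. Efficient thermalization and universal quantum computing with quantum Gibbs samplers. In \emph{STOC}, 2025.

\bibitem{SA} J.~S\'anchez-Segovia and \'A.~M.~Alhambra. Efficient quantum Monte Carlo through cluster expansions. arXiv:2610.03893, 2026.

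\bibitem{SSSY} A.~Sinclair, P.~Srivastava, D.~\v{S}tefankovi\v{c} and Y.~Yin. Spatial mixing and the connective constant: optimal bounds. \emph{Probab. Theory Related Fields}, 168, 2017.

\bibitem{SS} A.~Sly and N.~Sun. Counting in two-spin models on $d$-regular graphs. \emph{Ann. Probab.}, 42, 2014.

\bibitem{SBBK} R.~D.~Somma, S.~Boixo, H.~Barnum and E.~Knill. Quantum simulations of classical annealing processes. \emph{Phys. Rev. Lett.}, 101, 2008.

\bibitem{XSSS} S.~Xu, L.~Susskind, Y.~Su and B.~Swingle. A sparse model of quantum holography. arXiv:2008.02303, 2020.

\bibitem{YL} C.~Yin and A.~Lucas. Polynomial-time classical sampling of high-temperature quantum Gibbs states. arXiv:2305.18514, 2023.

\bibitem{YZ} Y.~Yin and C.~Zhang. Spatial mixing and approximate counting for Potts model on graphs with bounded average degree. arXiv preprint, 2015.

\end{thebibliography}

\end{document}
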